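\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}[1]{\mathbb{F}_{#1}}
\newcommand{\Ql}{\mathbb{Q}_l}
\newcommand{\Q}{\mathcal{Q}[2]}
\newcommand{\Hyp}{\mathcal{H}_3[2]}
\newcommand{\Pts}[1]{\mathcal{P}_{#1}}
\newcommand{\Mo}[1]{\mathcal{M}_{0,#1}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Equivariant Cohomology via Eckardt Points]
{Equivariant Cohomology of the Moduli Space of Plane Quartics with Level Two Structure via Eckardt Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

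\begin{abstract}
We give a short proof of Bergvall's theorem describing the cohomology of the
quartic and hyperelliptic loci in $\mathcal{M}_3[2]$ as representations of $S_7$.
For the quartic locus, both purity and a recursion for the point counts come from
inclusion and exclusion over the $27$ lines of a cubic surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{M}_3[2]$ be the coarse moduli space of curves of genus $3$ with a
symplectic basis of the $2$-torsion of the Jacobian. It is the disjoint union of
the quartic locus $\Q$ and the hyperelliptic locus $\Hyp$. The group
$\Symp(6,\Z/2\Z)$ acts on both loci, and so does its subgroup $S_7$.
Our aim is a short proof of the following result.

\begin{thm}[Bergvall \cite{bergvall}]
\label{main}
For odd $q$, the spaces $\Q$ and $\Hyp$ are minimally pure over $\Fq{q}$ and have
the $S_7$-equivariant point counts listed in Table~\ref{counttab}. In
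characteristic zero, as well as in odd characteristic, their cohomology groups are
the representations of $S_7$ listed in Table~\ref{cohtab}.
\end{thm}

The space $\Q$ parametrizes septuples of points in general position in $\PP^2$.
In \cite{bergvall}, its purity is deduced from Looijenga's work on quartics with a
bitangent point \cite{looijenga}, and the points are counted through a long
analysis of the degenerate septuples of each of the fifteen cycle types. The action
of the whole symplectic group was later found in \cite{bergvallsp}, using machine
computations with arrangements of types $E_6$ and $E_7$.

Here we regard the seventh point as a point of the cubic surface defined by the
first six, lying on none of the $27$ lines. The incidences among the lines are
the same on all cubic surfaces, except that a triangle may shrink to an Eckardt
point. Distinct triangles have no pair of lines in common, so each contributes one
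correction term, independently of the others. The locus where a given triangle
shrinks is the complement of twelve planes in $\PP^3$. This proves purity without
\cite{looijenga}, and it gives one formula, Proposition~\ref{recursion}, for the
eleven cycle types with a fixed point. For the identity, the count becomes
\begin{equation*}
 (q-2)(q-3)\cdot(q-5)^2\cdot(q^2-20q+109)-45(q-3)^2(q-5).
\end{equation*}
Permutations of six or seven points without fixed points allow few degenerations
and are treated directly. For $\Hyp$, we replace induction to the symplectic group
by an $S_8$-equivariant product decomposition. No computer is needed.

Several ingredients have appeared before. Counting the points on the $27$ lines in
terms of Eckardt points is classical, see Hirschfeld \cite{hirschfeld}. The closest
earlier argument is that of Early, Geiger, Panizzut, Sturmfels and Yun
\cite[Section~4]{egpsy}. They forget the seventh point to compute the ordinary Euler
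characteristic of $\Q$, using the stratification by all configurations of Eckardt
points; we shall not need these strata. The relation between Eckardt points and the
root system $D_4$ goes back to Naruki \cite{naruki}. The equivariant counts for six
points were obtained by Bergvall and Gounelas \cite{bg}, who also use the map
forgetting the sixth point, and, for points with no three on a line, by Das and
O'Connor \cite{doc}. We prove what we need of these results.

\section{Level structures and plane quartics}

We work in characteristic different from $2$. Let $V$ be the space of even subsets
of $\{1,\dots,8\}$ modulo complementation, with the symplectic form
$\langle A,B\rangle=|A\cap B| \bmod 2$. A level $2$ structure on a curve $C$ of
genus $3$ amounts to a symplectic isomorphism $V\to\mathrm{Jac}(C)[2]$, and we have
$S_7\subset S_8\subset\Symp(V)=\Symp(6,\Z/2\Z)$.

\begin{definition}
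A tuple of distinct points of $\PP^2$ is an \emph{arc} if no three of them are
collinear. An arc is in \emph{general position} if no six of its points lie on a
conic. For $n=5,6,7$, let $\Pts{n}$ be the space of $n$-tuples in general position
modulo $\PGL(3)$.
\end{definition}

Normalizing the first four points makes $\Pts{n}$ an open subscheme of
$(\PP^2)^{n-4}$ over $\Z[1/2]$. The conic through five points gives an
$S_5$-equivariant isomorphism $\Pts{5}\cong\Mo{5}$. We use the following two
classical descriptions.

\begin{thm}
\label{models}
Over an algebraically closed field of characteristic zero there are isomorphisms
\begin{equation*}
 \Q\cong\Pts{7}, \qquad \Hyp\cong\Symp(V)\times^{S_8}\Mo{8},
\end{equation*}
equivariant for $S_7$ and for $\Symp(V)$, respectively.
\end{thm}

The first is due to van Geemen, see \cite[Chapter~IX]{do}. For the second, see
\cite[Chapter~VIII]{do} and \cite{tsuyumine}. As in \cite{bergvall}, the right hand
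sides serve as the models of $\Q$ and $\Hyp$ in odd characteristic.

\section{The Lefschetz trace formula}

Let $q$ be a power of an odd prime $p$ and let $F$ be the Frobenius endomorphism
over $\Fq{q}$. The word \emph{rational} means fixed by $F$. Cohomology is taken over
an algebraic closure, with coefficients in $\Ql$ for a prime $l\neq p$.

\begin{definition}[cf.\ Dimca and Lehrer \cite{dl}]
A variety $X$ of pure dimension $d$ over $\Fq{q}$ is \emph{minimally pure} if, for
every $k$, the only eigenvalue of $F$ on $H^k_c(X)$ is $q^{k-d}$.
\end{definition}

Suppose that $S_n$ acts on $X$. The trace formula \cite{deligne} states that
$|X^{F\sigma}|=\sum_k(-1)^k\mathrm{Tr}(F\sigma,H^k_c(X))$ for $\sigma\in S_n$. If
$X$ is smooth and minimally pure, Poincar\'e duality and the self-duality of
representations of $S_n$ turn this into
\begin{equation}
\label{trace}
 |X^{F\sigma}|=\sum_k(-1)^k\,\mathrm{Tr}\bigl(\sigma,H^k(X)\bigr)\,q^{d-k}.
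\end{equation}
Thus, if the left hand side is given by one polynomial for all powers $q$ of $p$,
its coefficients are the characters of the cohomology groups, up to sign. If $X$
and the action come from a smooth scheme over $\Z[1/2]$, then for all but finitely
many $p$ these representations agree with those in characteristic zero, by
constructibility and base change for $H^k_c$ \cite{deligne}.

For $\sigma\in S_n$ of cycle type $\lambda$ we put
\begin{equation*}
 N(\lambda)=|\Pts{n}^{F\sigma}|,\qquad M(\lambda)=|\Mo{n}^{F\sigma}|,
\end{equation*}
and we call $(P_1,\dots,P_n)$ a \emph{$\lambda$-tuple} if $FP_i=P_{\sigma(i)}$ for
all $i$. By Lang's theorem, a free orbit of a connected group $G$ which is stable
under $F\sigma$ contains exactly $|G(\Fq{q})|$ fixed points. So $N(\lambda)$ is the
number of $\lambda$-tuples in general position divided by $|\PGL(3,\Fq{q})|$.
In the same way, if $\lambda$ has $m_k$ parts equal to $k$, then
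\begin{equation}
\label{Mformula}
 M(\lambda)=\frac{1}{q^3-q}\prod_k\prod_{j=0}^{m_k-1}(\nu_k-jk),
\end{equation}
where $\nu_k$, the number of points of $\PP^1$ whose $F$-orbit has length $k$, is
determined by $\sum_{j\mid k}\nu_j=q^k+1$.

\section{Minimal purity}

We begin with a well known fact, see \cite{dl}.

\begin{lem}
\label{arr}
The complement of an arrangement of rational affine hyperplanes is minimally pure.
In particular, $\Mo{n}$ is minimally pure.
\end{lem}

\begin{proof}
Affine space is minimally pure. A further hyperplane meets an arrangement
complement $X$ in an arrangement complement $Y$ of dimension one less. Use the exact
sequence $H^{k-1}_c(Y)\to H^k_c(X\setminus Y)\to H^k_c(X)$ and induction.
\end{proof}

\subsection{Lines and triangles}

Let $n$ be $5$ or $6$ and let $S$ be the blow-up of $\PP^2$ in $n$ points in
general position. The \emph{lines} of $S$ are the exceptional curves $E_i$, the
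strict transforms $L_{ij}$ of the lines $P_iP_j$, and the strict transforms $C_j$
of the conics through the five points $P_i$ with $i\neq j$. For $n=5$ the only
such conic is $C_6$. A further point keeps the tuple in general position exactly
when it lies on no line of $S$. Hence, if $\pi\colon X\to\Pts{n}$ is the family of
these surfaces, then $\Pts{n+1}$ is the complement of the lines in $X$.

Intersection numbers show that the pairs of lines which meet are
\begin{equation*}
 \{E_i,L_{ij}\},\quad \{E_i,C_j\},\quad \{L_{ij},C_j\},\quad \{L_{ij},L_{km}\},
\end{equation*}
where different letters denote different indices, and that each pair meets
transversally in one point. These pairs are the \emph{edges} of a connected graph.
For $n=5$ the graph has no triangles. For $n=6$ it has $45$, namely the $30$ images
of $\tau_1$ and the $15$ images of $\tau_2$ under $S_6$, where
\begin{equation*}
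 \tau_1=\{E_5,L_{56},C_6\},\qquad \tau_2=\{L_{12},L_{34},L_{56}\}.
\end{equation*}
No edge lies in two triangles. In particular, no four lines are concurrent.

For a triangle $\tau$, let $Z_\tau\subset\Pts{6}$ be the closed subvariety where
its three lines have a common point, an \emph{Eckardt point}. Put
\begin{equation*}
 D=\{(t_1:t_2:t_3:t_4)\in\PP^3 \mid t_i^2\neq t_j^2 \text{ for } i\neq j\}.
\end{equation*}

\begin{lem}
\label{eckardt}
Each $Z_\tau$ is isomorphic to $D$.
\end{lem}

\begin{proof}
A sextuple lies in $Z_{\tau_1}$ when $P_5P_6$ is tangent to the conic through
$P_1,\dots,P_5$. Choose coordinates in which this conic is $x^2=yz$, the point $P_5$
is $(0:1:0)$, and the other tangent from $P_6$ touches at $(0:0:1)$. Then
\begin{equation}
\label{form1}
 P_6=(1:0:0),\qquad P_i=(t_i:t_i^2:1),\quad i=1,\dots,4,
\end{equation}
with $t$ unique up to scaling. Such a sextuple is in general position exactly when
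the lines $P_6P_i$ are distinct, that is, when $t\in D$.

Next, consider an arc for which $P_1P_2$, $P_3P_4$ and $P_5P_6$ meet in a point
$O=[o]$. Let $H_i=[h_i]$ be the harmonic conjugate of $O$ with respect to the
$i$th pair, so that
\begin{equation}
\label{form2}
 P_{2i-1}=[h_i+u_io],\qquad P_{2i}=[h_i-u_io],\qquad u_i\neq0.
\end{equation}
Let $B$ be the bilinear form of the smooth conic through $P_1,\dots,P_5$. The
values of its quadratic form at $h_i\pm u_io$ differ by $4u_iB(h_i,o)$. Hence $H_1$
and $H_2$ lie on the polar line of $O$, and $P_6$ lies on the conic if and only if
$H_3$ lies on this line too. The arc is therefore in general position exactly when
the $H_i$ are not collinear. In that case there are unique projective coordinates
in which the $h_i$ are the standard basis vectors and $o=(1,1,1)$. Three points, one
from each pair, then have determinant $1\pm u_1\pm u_2\pm u_3$. Thus $Z_{\tau_2}$ is
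the subset of $\mathbb{A}^3$ where these eight functions and the $u_i$ are nonzero.
It is identified with $D$ by
\begin{equation}
\label{change}
 t=(u_1+u_2:u_1-u_2:1+u_3:1-u_3).
\end{equation}
In both cases the normalized coordinates depend regularly on the sextuple, so the
bijections are isomorphisms.
\end{proof}

\subsection{Forgetting a point}

\begin{prop}
\label{purity}
The spaces $\Pts{5}$, $\Pts{6}$ and $\Pts{7}$ are minimally pure.
\end{prop}

\begin{proof}
Lemma~\ref{arr} covers $\Pts{5}$. Let $n$ be $5$ or $6$, assume the result for
$\Pts{n}$, and let $f\colon\Pts{n+1}\to\Pts{n}$ forget the last point. For a set $I$
of lines, let $X_I\subset X$ be their intersection, with $X_\emptyset=X$. The
extension by zero of $\Ql$ from $\Pts{n+1}$ to $X$ is resolved by the complex with
terms $\bigoplus_{|I|=r}(\Ql)_{X_I}$, $r\geq0$. This gives a spectral sequence of
sheaves on $\Pts{n}$,
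\begin{equation*}
 E_1^{r,s}=\bigoplus_{|I|=r}R^s\pi_*(\Ql)_{X_I}\ \Longrightarrow\ R^{r+s}f_!\Ql,
\end{equation*}
whose nonzero rows are
\begin{equation*}
\begin{array}{ll}
 s=4: & \Ql(-2),\\[2pt]
 s=2: & \Ql(-1)^{n+1}\to\Ql(-1)^{\text{lines}},\\[2pt]
 s=0: & \Ql\to\Ql^{\text{lines}}\to\Ql^{\text{edges}}\to\bigoplus_\tau(\Ql)_{Z_\tau}.
\end{array}
\end{equation*}
The map in the middle row is a constant matrix of intersection numbers. It is
injective because the lines span $H^2(S)$. The bottom row is exact at its first two
terms because the graph is connected. Its last map is surjective because no edge
lies in two triangles. So only $E_2^{0,4}$, $E_2^{1,2}$ and $E_2^{2,0}$ remain, and
there are no further differentials. Hence $R^4f_!\Ql=\Ql(-2)$, the sheaf
$R^3f_!\Ql$ is a sum of copies of $\Ql(-1)$, and there is an exact sequence
\begin{equation*}
 0\to R^2f_!\Ql\to\Ql^{\,m}\to\bigoplus_\tau(\Ql)_{Z_\tau}\to0,
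\end{equation*}
where $m$ is the first Betti number of the graph. It yields exact sequences
\begin{equation*}
 \bigoplus_\tau H^{i-1}_c(Z_\tau)\to H^i_c(\Pts{n},R^2f_!\Ql)\to H^i_c(\Pts{n})^m .
\end{equation*}
Put $d=\dim\Pts{n}$. By Lemmas~\ref{arr} and~\ref{eckardt}, each $Z_\tau$ is
minimally pure of dimension $d-1$, so the only eigenvalue of $F$ on the outer terms
is $q^{i-d}$. Thus, for each of $j=2,3,4$, the only eigenvalue on
$H^i_c(\Pts{n},R^jf_!\Ql)$ is $q^{i+j-(d+2)}$. The Leray spectral sequence of $f$
completes the proof.
\end{proof}

\section{Equivariant point counts}
\label{counts}

\subsection{The cases with a fixed point}

Let $n$ be $5$ or $6$ and let $\sigma\in S_n$ have cycle type $\mu$. Let $a$ be the
number of fixed points of $\sigma$, let $b$ be the number of $\sigma$-stable subsets
of size two, and put
\begin{equation*}
 c=\sum_K\bigl(|K^\sigma|-1\bigr),
\end{equation*}
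where $K$ runs over the $\sigma$-stable subsets of size four.

\begin{prop}
\label{recursion}
We have $N(\mu,1)=N(\mu)\,\varphi(\mu)-e(\mu)$, where
\begin{equation*}
 \varphi(\mu)=
 \begin{cases}
  q^2-bq+a^2-a-b+c & \text{if } n=5,\\
  q^2-(a+b-1)q+3a^2-5a-b+c+1 & \text{if } n=6,
 \end{cases}
\end{equation*}
and $e(\mu)=\sum_{\sigma\tau=\tau}\sgn(\sigma|_\tau)\,|Z_\tau^{F\sigma}|$ is a sum
over the $\sigma$-stable triangles. In particular, $e(\mu)=0$ for $n=5$.
\end{prop}

\begin{proof}
Represent a point of $\Pts{n}^{F\sigma}$ by a $\mu$-tuple. Its blow-up $S$ is
defined over $\Fq{q}$, and $F$ permutes the lines of $S$ as $\sigma$ does. The fixed
points of $F\sigma$ in the fibre of $\Pts{n+1}$ are the rational points of $S$ on no
line. A rational point on a line lies on all its conjugates, so we may apply
inclusion and exclusion to the $\sigma$-orbits of lines. The number of fixed points
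in the fibre is then
\begin{equation*}
 \sum_{\sigma I=I}(-1)^{|I/\langle\sigma\rangle|}\,
 \Bigl|\Bigl(\,\bigcap_{L\in I}L\Bigr)(\Fq{q})\Bigr|.
\end{equation*}

The empty set contributes $|S(\Fq{q})|=q^2+(a+1)q+1$. Each stable line contributes
$-(q+1)$, and there are $a+b+1$ of them for $n=5$ and $2a+b$ for $n=6$. A stable edge
contributes $1$ if its lines are fixed and $-1$ if they are exchanged. The edges
involving some $E_i$ or $C_j$ thus contribute $a(a-1)+a$ for $n=5$ and $3a(a-1)$ for
$n=6$. The edges $\{L_{ij},L_{km}\}$ with a given stable index set $K$ contribute
$3,1,-1,0,-1$ when $\sigma|_K$ has type $[1^4],[2,1^2],[2^2],[3,1],[4]$, and this is
$|K^\sigma|-1$. These terms add up to $\varphi(\mu)$. Finally, a stable triangle
$\tau$ contributes $-\sgn(\sigma|_\tau)$ if the tuple lies in $Z_\tau$, and $0$
otherwise. Now sum over $\Pts{n}^{F\sigma}$.
\end{proof}

To evaluate $e(\mu)$ we count points of $D$. Let $w$ be a signed permutation of
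$t_1,\dots,t_4$. We describe $w$ by its cycle lengths, with a bar on each cycle
whose signs have product $-1$, and we write $z(w)=|D^{Fw}|$.

\begin{lem}
\label{Dcounts}
We have
\begin{align*}
 z(1^4)&=(q-3)^2(q-5), & z(1^3,\bar1)&=(q-3)^2(q+1),\\
 z(2^2)&=(q^2-1)(q-3), & z(2,1^2)&=(q-1)^3,\\
 z(3,1)&=q^2(q+1), & z(4)&=(q-1)(q+1)^2,
\end{align*}
and $z(2,1,\bar1)=z(\bar2,1^2)=z(\bar2,2)=(q-1)^2(q+1)$.
\end{lem}

\begin{proof}
The number $(q-1)z(w)$ counts the vectors fixed by $Fw$ whose coordinates have
distinct squares. On a cycle of length $k$ and sign $\varepsilon$ the coordinates
are, up to sign, $x,x^q,\dots,x^{q^{k-1}}$, where $x^{q^k}=\varepsilon x$. Their
squares are distinct unless $x^{q^j}=\pm x$ for a proper divisor $j$ of $k$. This
leaves the following numbers of nonzero values of $x$:
\begin{equation*}
\begin{array}{c|c|c|c|c}
 1\text{ or }\bar1 & 2 & \bar2 & 3 & 4\\ \hline
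 q-1 & (q-1)^2 & q^2-1 & q^3-q & (q^2-1)^2
\end{array}
\end{equation*}
A nonzero value rules out the $2k$ values $\pm x^{q^i}$ for the other cycles of the
same length and sign, and does not affect the remaining cycles. At most one
coordinate may vanish, and it must form a cycle of length one. Therefore
\begin{align*}
 (q-1)z(1^4)&=(q-1)(q-3)(q-5)\bigl((q-7)+4\bigr),\\
 (q-1)z(1^3,\bar1)&=(q-1)(q-3)\bigl((q-5)q+3(q-1)\bigr),\\
 (q-1)z(2^2)&=(q-1)^2\bigl((q-1)^2-4\bigr).
\end{align*}
The other counts are products of independent factors, in which the cycles of length
one contribute $q$ for $(1)$, $(q-1)^2$ for $(1^2)$ and $q^2-1$ for $(1,\bar1)$.
\end{proof}

A permutation $\sigma\in S_6$ stabilizes $a(a-1)$ triangles of type $\tau_1$ and
fixes their lines. By \eqref{form1}, each contributes $z(\mu')$ to $e(\mu)$, where
$\mu=[\mu',1^2]$.

The stabilizer $G$ of $\tau_2$ acts on the coordinates $u_1,u_2,u_3$ of
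\eqref{form2} as the group of all signed permutations. We list its ten conjugacy
classes below. If $\sigma$ has the cycle type of $\rho\in G$, then the number of
triangles $\tau$ for which $(\sigma,\tau)$ is conjugate to $(\rho,\tau_2)$ is the
index $[C_{S_6}(\rho):C_G(\rho)]$ of the centralizers.
\begin{equation*}
\begin{array}{l|l|c|c|l}
 \rho & \mu & \text{index} & \sgn(\rho|_{\tau_2}) & |Z_{\tau_2}^{F\rho}|\\ \hline
 \mathrm{id}  & [1^6]     & 15 & + & z(1^4)\\
 (56)         & [2,1^4]   & 3  & + & z(2,1^2)\\
 (34)(56)     & [2^2,1^2] & 1  & + & z(2^2)\\
 (13)(24)     & [2^2,1^2] & 2  & - & z(1^3,\bar1)\\
 (12)(34)(56) & [2^3]     & 1  & + & z(2,1^2)\\
 (13)(24)(56) & [2^3]     & 6  & - & z(2,1,\bar1)\\
 (1324)       & [4,1^2]   & 1  & - & z(\bar2,1^2)\\
 (1324)(56)   & [4,2]     & 1  & - & z(\bar2,2)\\
 (135)(246)   & [3^2]     & 3  & + & q^3-2q^2-3\\
 (145236)     & [6]       & 1  & + & q^3-1
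\end{array}
\end{equation*}
The first eight entries of the last column are read off from \eqref{change}; in
the fifth row one multiplies $t$ by $-1$. In the ninth row the fixed points are the
triples $u=(x,x^q,x^{q^2})$ with $x\in\Fq{q^3}$. We must exclude $x=0$, the $2q^2$
elements of trace $\pm1$, and the solutions of $\mathrm{Tr}(x)-2x=\pm1$. These
solutions are rational, so they are $x=\pm1$, and their traces $\pm3$ differ from
$\pm1$. In the tenth row $u=(x,-x^q,x^{q^2})$ with $x^{q^3}=-x$. Then $F^3$ negates
$\pm u_1\pm u_2\pm u_3$, which therefore is never $1$, and only $x=0$ is excluded.

The resulting values of $\varphi$ and $e$ are collected in Table~\ref{steptab}.

\begin{table}[htbp]
\begin{equation*}
\begin{array}{l|l|l|l}
 \mu & a,b,c & \varphi(\mu) & N(\mu)=M(\mu)\\ \hline
 {[5]}     & 0,0,0   & q^2       & q^2+1\\
 {[4,1]}   & 1,0,-1  & q^2-1     & q^2+q\\
 {[3,2]}   & 0,1,0   & q^2-q-1   & q^2-q\\
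 {[3,1^2]} & 2,1,0   & q^2-q+1   & q^2+q\\
 {[2^2,1]} & 1,2,-1  & q^2-2q-3  & q^2-q-2\\
 {[2,1^3]} & 3,4,3   & q^2-4q+5  & q^2-q\\
 {[1^5]}   & 5,10,15 & (q-5)^2   & (q-2)(q-3)\\
 \multicolumn{4}{c}{}\\
 \mu & a,b,c & \varphi(\mu) & e(\mu)\\ \hline
 {[6]}       & 0,0,0   & q^2+q+1     & q^3-1\\
 {[5,1]}     & 1,0,0   & q^2-1       & 0\\
 {[4,2]}     & 0,1,-1  & q^2-1       & -(q-1)^2(q+1)\\
 {[4,1^2]}   & 2,1,-1  & (q-1)^2     & (q^2-1)(q+3)\\
 {[3^2]}     & 0,0,0   & q^2+q+1     & 3(q^3-2q^2-3)\\
 {[3,2,1]}   & 1,1,0   & q^2-q-2     & 0\\
 {[3,1^3]}   & 3,3,0   & q^2-5q+10   & 6q^2(q+1)\\
 {[2^3]}     & 0,3,-3  & q^2-2q-5    & -(q-1)^2(5q+7)\\
 {[2^2,1^2]} & 2,3,1   & q^2-4q+1    & (q+1)(q^2-9)\\
 {[2,1^4]}   & 4,7,9   & q^2-10q+31  & 15(q-1)^3\\
 {[1^6]}     & 6,15,45 & q^2-20q+109 & 45(q-3)^2(q-5)
\end{array}
\end{equation*}
\caption{The terms of Proposition~\ref{recursion} for $n=5$ and $n=6$.}
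\label{steptab}
\end{table}

\subsection{The cases without fixed points}

Let $\lambda$ be a partition of $n=6$ or $n=7$ with no part equal to $1$. Let
$A(\lambda)$ be the number of $\lambda$-tuples which are arcs, divided by
$|\PGL(3,\Fq{q})|$. A conic $C$ through six points of such an arc is smooth and
shares at least five points with $FC$, so it is rational. It then contains all $n$
points, since a single point off $C$ would be fixed by $F$. Hence
\begin{equation}
\label{NAM}
 N(\lambda)=A(\lambda)-M(\lambda).
\end{equation}

Call a point \emph{nondegenerate} if it lies on no rational line, that is, if its
coordinates are linearly independent over $\Fq{q}$. In an arc, every orbit of length
at least three consists of such points. Their number in $\PP^2(\Fq{q^k})$ is
\begin{equation*}
 g_k=(q^k-q)(q^k-q^2),
\end{equation*}
and $|\PGL(3,\Fq{q})|=g_4=(q^2+q+1)g_3$.

\begin{lem}
\label{orbit}
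For $k=3,4,5,7$ there are $g_k$ arcs of type $[k]$. There are $g_4$ arcs of type
$[2^2]$.
\end{lem}

\begin{proof}
Let $P\in\PP^2(\Fq{q^k})$ be nondegenerate. Its orbit has length $k$, since
$g_1=g_2=0$. Suppose that a line $L$ contains $F^iP$ for three values of
$i\in\Z/k\Z$. If these form an arithmetic progression with difference $j$ prime to
$k$, then $F^jL=L=F^kL$. So $L$ is rational, a contradiction. The only other triples
are the translates of $\pm\{0,1,3\}$ for $k=7$. The seven conjugates of $P$ and of
$L$ would then form a Fano plane, which is impossible in odd characteristic.

For $[2^2]$, there are $q^4-q$ choices of the first pair, and $q^4-q^2$ choices of a
second pair off the rational line spanned by the first.
\end{proof}

\subsubsection*{The cases $[7]$, $[5,2]$, $[4,3]$ and $[3,2^2]$}
In the last three cases the tuple consists of an orbit $T$ of odd length $k$ and a
remainder $T'$ defined over $\Fq{q^4}$. We claim that it is an arc as soon as $T$
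and $T'$ are. A line through two points of $T'$ is fixed by $F^4$, so if it met $T$
it would contain $T$. A line through two points of $T$ is fixed by $F^k$, so if it
met $T'$ it would contain a whole orbit in $T'$, and we would be back in the previous
situation. This proves the claim, and Lemma~\ref{orbit} gives
\begin{equation*}
 A(7)=g_7/g_4,\qquad A(5,2)=(q^4-q)g_5/g_4,\qquad A(4,3)=A(3,2^2)=g_3.
\end{equation*}

\subsubsection*{The cases $[4,2]$ and $[2^3]$}
Fix one of the $g_4$ arcs of type $[4]$ or $[2^2]$ and view it as a quadrangle with
six sides. We must choose $P_5$ off the sides, among the $q^4-q$ nonrational points
of $\PP^2(\Fq{q^2})$. This suffices, because the line $P_5P_6$ is rational, and a
rational line through a vertex is a side.

For $[4]$, two sides are conjugate $\Fq{q^2}$-lines and carry $q^2$ such points
each. Each other side is sent to the opposite side by $F^2$, so these four sides
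contribute only two diagonal points. For $[2^2]$, two sides are rational and carry
$q^2-q$ such points each. The other four are nonrational $\Fq{q^2}$-lines and carry
$q^2-2$ further points each. Hence
\begin{equation*}
 A(4,2)=q^4-q-2q^2-2,\qquad A(2^3)=q^4-q-2(q^2-q)-4(q^2-2).
\end{equation*}

\subsubsection*{The case $[3^2]$}
There are $g_3(g_3-3)$ pairs of disjoint arcs $T,T'$ of type $[3]$. We must remove
those where one triangle is inscribed in the other, necessarily with one vertex on
each side. A side of $T$ has no rational point, since such a point would lie on all
three sides. It therefore meets the rational lines in $q^2+q+1$ distinct points, and
it has
\begin{equation*}
 q^3+1-(q^2+q+1)-2=(q-2)(q^2+q+1)
\end{equation*}
nondegenerate $\Fq{q^3}$-points besides its vertices. If $T'$ is inscribed in $T$,
then no side of $T'$ passes through a vertex of $T$, as it would share two points
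with a side of $T$. The two possibilities are thus exclusive, and
\begin{equation*}
 A(3^2)=\frac{g_3-3}{q^2+q+1}-2\cdot3(q-2).
\end{equation*}

\subsubsection*{The case $[6]$}
There are $g_6-g_3$ nondegenerate points $P_1$ with an orbit $P_1,\dots,P_6$ of
length six. A line through three consecutive points would be rational. A line through
$P_i$, $P_{i+3}$ and a third point is fixed by $F^3$, so it contains two of the three
opposite pairs. As $F$ maps one of these to the other, it would also be rational.
Thus the orbit fails to be an arc exactly when $P_1,P_3,P_5$ are collinear, that is,
when $P_1$ lies on one of the $q^4-q$ nonrational $\Fq{q^2}$-lines $L$. Each of the
$q^6-q^2$ points of $L(\Fq{q^6})\setminus L(\Fq{q^2})$ lies on no other
$\Fq{q^2}$-line, so it is nondegenerate and not fixed by $F^3$. Hence
\begin{equation*}
 A(6)=\bigl(g_6-g_3-(q^4-q)(q^6-q^2)\bigr)/g_4 .
\end{equation*}

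Together with \eqref{Mformula} and \eqref{NAM}, these values give
Table~\ref{freetab}.

\begin{table}[htbp]
\small
\begin{equation*}
\begin{array}{l|l|l|l}
 \lambda & A(\lambda) & M(\lambda) & N(\lambda)\\ \hline
 {[6]}     & q^4+q-1       & q^3+q-1        & q^4-q^3\\
 {[4,2]}   & q^4-2q^2-q-2  & q^3-q^2        & q^4-q^3-q^2-q-2\\
 {[3^2]}   & q^4-2q^3-3q+9 & q^3-q-3        & q^4-3q^3-2q+12\\
 {[2^3]}   & q^4-6q^2+q+8  & q^3-3q^2-2q+8  & q^4-q^3-3q^2+3q\\ \hline
 {[7]}     & q^6+q^4+q^3+q^2+1 & q^4+q^2+1  & q^6+q^3\\
 {[5,2]}   & (q^2+1)(q^4-q)  & (q^2+1)(q^2-q) & q^6-q^2\\
 {[4,3]}   & (q^3-q)(q^3-q^2) & (q^3-q)q      & (q^3-q)(q^3-q^2-q)\\
 {[3,2^2]} & (q^3-q)(q^3-q^2) & (q^3-q)(q-2)  & (q^3-q)(q^3-q^2-q+2)
\end{array}
\end{equation*}
\caption{The cycle types without fixed points.}
\label{freetab}
\end{table}

\section{The hyperelliptic locus}

The group $S_8$ preserves the quadratic form $\theta(A)=|A|/2\bmod 2$ on $V$. Let
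$\Omega=\theta^{-1}(0)$. It consists of $0$ and the $35$ splittings of
$\{1,\dots,8\}$ into two sets of size four.

\begin{prop}
\label{hyp}
There is an $S_8$-equivariant isomorphism $\Hyp\cong\Omega\times\Mo{8}$. In
particular, $\Hyp$ is minimally pure. If $\sigma\in S_7$ has cycle type $\lambda$
and stabilizes $r$ subsets of $\{1,\dots,7\}$ of size three, then
\begin{equation*}
 |\Hyp^{F\sigma}|=(1+r)\,M(\lambda,1).
\end{equation*}
\end{prop}

\begin{proof}
For $v\in\Omega$, define $T_v\in\Symp(V)$ by $T_v(x)=x+\langle x,v\rangle v$. Then
$T_v^{-1}=T_v$ and $\theta\circ T_v=\theta+\langle\,\cdot\,,v\rangle$, so the $36$
cosets $T_vS_8$ are distinct. They are all the cosets, since
$|\Symp(V)|=1451520=36\cdot 8!$. By Theorem~\ref{models}, the map
$(v,y)\mapsto[T_v,y]$ is an isomorphism from $\Omega\times\Mo{8}$ to $\Hyp$. It is
equivariant because $\sigma T_v=T_{\sigma v}\sigma$. Purity follows from
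Lemma~\ref{arr}. Finally, a splitting is determined by the three elements which
accompany $8$, so $|\Omega^\sigma|=1+r$.
\end{proof}

\section{Summary of computations}

\begin{proof}[Proof of Theorem~\ref{main}]
Minimal purity was shown in Propositions~\ref{purity} and~\ref{hyp}. The count for
$\Hyp$ follows from Proposition~\ref{hyp} and \eqref{Mformula}. For a partition
$\lambda$ of six or seven, $N(\lambda)$ is either in Table~\ref{freetab} or given by
Proposition~\ref{recursion} and Table~\ref{steptab}. For example,
\begin{align*}
 N(3^2,1)&=(q^4-3q^3-2q+12)(q^2+q+1)-3(q^3-2q^2-3),\\
 N(2,1^5)&=(q^2-q)(q^2-4q+5)(q^2-10q+31)-15(q-1)^3.
\end{align*}
Multiplying out gives Table~\ref{counttab}. By \eqref{trace} and the discussion
following it, the trace of $\sigma$ on $H^k$ is $(-1)^k$ times the coefficient of
$q^{d-k}$, where $d=6$ for $\Q$ and $d=5$ for $\Hyp$. Taking inner products with the
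irreducible characters $s_\lambda$ of $S_7$ gives Table~\ref{cohtab}.
\end{proof}

In particular, the Poincar\'e polynomials of $\Q$ and $\Hyp$ are
\begin{gather*}
 1+35t+490t^2+3485t^3+13174t^4+24920t^5+18375t^6,\\
 36(1+2t)(1+3t)(1+4t)(1+5t)(1+6t).
\end{gather*}

\begin{rem}
The 2016 preprint version of \cite{bergvall} lists $6$ as the multiplicity of
$s_{2,1^5}$ in $H^4(\Q)$. This is a misprint for $8$. The table of point counts there
agrees with Table~\ref{counttab}, and the value $6$ would give $H^4$ dimension $13162$
instead of $13174$.
\end{rem}

\begin{table}[htbp]
\small
\begin{equation*}
\begin{array}{l|l|l}
 \lambda & |\Q^{F\sigma}| & |\Hyp^{F\sigma}|\\ \hline
 {[7]}       & q^6+q^3 & (q+1)(q^4+q^2+1)\\
 {[6,1]}     & q^6-2q^3+1 & q(q+1)(q^3+q-1)\\
 {[5,2]}     & q^6-q^2 & q^5-q\\
 {[5,1^2]}   & q^6-q^2 & q^5-q\\
 {[4,3]}     & q^6-q^5-2q^4+q^3+q^2 & 2q^2(q-1)(q+1)^2\\
 {[4,2,1]}   & q^6-q^5-2q^4+q^3-2q^2+3 & 2q^3(q^2-1)\\
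 {[4,1^3]}   & q^6-q^5-2q^4+q^3-2q^2+3 & 2q^2(q^2-1)(q-2)\\
 {[3^2,1]}   & q^6-2q^5-2q^4-8q^3+16q^2+10q+21 & 3q(q+1)(q^3-q-3)\\
 {[3,2^2]}   & q^6-q^5-2q^4+3q^3+q^2-2q & 2q(q-1)(q-2)(q+1)^2\\
 {[3,2,1^2]} & q^6-3q^5+5q^3-q^2-2q & 4q^2(q-1)^2(q+1)\\
 {[3,1^4]}   & q^6-5q^5+10q^4-5q^3-11q^2+10q & 6q(q^2-1)(q-2)(q-3)\\
 {[2^3,1]}   & q^6-3q^5-6q^4+19q^3+6q^2-24q+7 & 4q(q+1)(q-2)(q^2-q-4)\\
 {[2^2,1^3]} & q^6-7q^5+10q^4+15q^3-26q^2-8q+15 & 8q(q^2-1)(q-2)^2\\
 {[2,1^5]}   & q^6-15q^5+90q^4-265q^3 & 16q(q-1)\cdots(q-4)\\
             & \qquad{}+374q^2-200q+15 & \\
 {[1^7]}     & q^6-35q^5+490q^4-3485q^3 & 36(q-2)(q-3)\cdots(q-6)\\
             & \qquad{}+13174q^2-24920q+18375 &
\end{array}
\end{equation*}
\caption{Fixed points of $F\sigma$, for $\sigma\in S_7$ of cycle type $\lambda$.}
\label{counttab}
\end{table}

\begin{table}[htbp]
\small
\begin{equation*}
\begin{array}{l|rrrrrrr|rrrrrr}
 & \multicolumn{7}{c|}{\Q} & \multicolumn{6}{c}{\Hyp}\\
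 & H^0&H^1&H^2&H^3&H^4&H^5&H^6 & H^0&H^1&H^2&H^3&H^4&H^5\\ \hline
 s_{7}       &1&1&0&1&4&6&6       &2&2&3&6&8&5\\
 s_{6,1}     &0&1&3&8&20&33&23    &1&7&18&35&48&31\\
 s_{5,2}     &0&1&4&14&44&76&51   &1&9&30&74&114&72\\
 s_{5,1^2}   &0&0&4&18&47&76&54   &0&5&31&80&117&77\\
 s_{4,3}     &0&1&3&14&44&72&54   &1&5&25&72&109&72\\
 s_{4,2,1}   &0&0&5&30&99&178&127 &0&7&50&162&271&180\\
 s_{4,1^3}   &0&0&1&16&56&97&74   &0&1&20&86&150&103\\
 s_{3^2,1}   &0&0&3&16&56&104&76  &0&3&26&92&157&108\\
 s_{3,2^2}   &0&0&1&12&54&105&77  &0&2&19&83&158&108\\
 s_{3,2,1^2} &0&0&1&18&83&169&126 &0&1&26&129&254&180\\
 s_{3,1^4}   &0&0&0&4&32&71&54    &0&0&5&43&105&77\\
 s_{2^3,1}   &0&0&0&6&31&65&54    &0&0&7&45&96&72\\
 s_{2^2,1^3} &0&0&0&3&25&64&50    &0&0&4&36&92&72\\
 s_{2,1^5}   &0&0&0&0&8&26&22     &0&0&0&10&35&31\\
 s_{1^7}     &0&0&0&0&1&3&5       &0&0&0&1&4&5
\end{array}
\end{equation*}
\caption{Multiplicities of the irreducible representations of $S_7$.}
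\label{cohtab}
\end{table}

\clearpage
\end{document}
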